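\documentclass{amsart}

\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def \d {\delta}
\def \N {\mathbb N}
\def \P {\mathcal P}
\def \O {\mathcal O}
\def \M {\mathfrak M}
\def \l {\mathfrak l}
\def \ord {\operatorname{ord}}
\def \trdeg {\operatorname{trdeg}}
\def \rank {\operatorname{rank}}
\def \Vol {\operatorname{Vol}}

\title[Differential dimension polynomials via Cartan's test]{Estimates for differential dimension polynomials \\ via Cartan's test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{12H05, 13D40}
\keywords{Kolchin polynomial, typical differential dimension, involutive symbol, hyperplane restriction}

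\begin{document}

\begin{abstract}
Answering a question of Kolchin, Le\'on S\'anchez bounded the dimension polynomial of a prime component of a system of algebraic partial differential equations. His bound depends only on the order of the system, the differential type of the component, and the numbers of derivations and unknowns. We give a short, self-contained proof of his theorem, with the same bound. The proof is an induction on the order of derivatives, in which each step only asks whether the symbol of the component passes Cartan's test. It needs no characteristic sets, no differential kernels and no binomial representations. The same argument improves his bound for all the coefficients of the polynomial.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hilbert's theorem describes the growth of a finitely generated graded module by a polynomial, and Kolchin found its counterpart for algebraic differential equations. Let $K$ be a field of characteristic zero with commuting derivations $\d_1,\dots,\d_m$, and let $\P$ be a prime differential ideal of $K\{x_1,\dots,x_n\}$ with generic point $\alpha$. Write $F_d$ for the field generated over $K$ by the derivatives of $\alpha$ of order at most $d$. Put $F_{-1}=K$ and
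$$H(d)=\trdeg_{F_{d-1}}F_d.$$
By \cite[Chapter II, \S12]{Kolchin}, there is a polynomial
$$\omega_\P(t)=\sum_{i=0}^m a_i\binom{t+i}{i},\qquad a_i\in\mathbb Z,$$
whose value at every large integer $s$ is $\trdeg_KF_s=H(0)+\cdots+H(s)$. This is the \emph{Kolchin polynomial} of $\P$. Its degree $\tau$ is the \emph{differential type} of $\P$, and $a_\tau$ is the \emph{typical differential dimension}. The following example, taken from \cite{LS}, shows the behaviour of $H$ that we want to explain.

\begin{example}\label{introex}
Let $m=2$ and $n=1$, and let $\P$ be generated by $\d_1^rx$ and $\d_2^rx$. The values of $H$ are
$$1,\;2,\;\dots,\;r-1,\;r,\;r-1,\;\dots,\;1,\;0,\;0,\;\dots,$$
so $\omega_\P=r^2$. At order $r$ the function falls two short of the unconstrained value $r+1$. After that it loses one at each step until it vanishes.
\end{example}

A \emph{prime component} of a system $\Sigma\subset K\{x_1,\dots,x_n\}$ is a prime differential ideal that is minimal among those containing $\Sigma$. Kolchin \cite[Chapter IV, \S17]{Kolchin} studied the following problem.

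\begin{question}\label{introquestion}
Can the typical differential dimension of a prime component of type $\tau$, of a system of order at most $r$, be bounded by a computable function of $r,m,n,\tau$?
\end{question}

Kolchin settled the cases $\tau=m$ and $\tau=m-1$. Grigoriev \cite{Gri} treated linear systems, and Kondratieva \cite{Kon} gave a bound that also involves the degrees of the equations. The question was answered by Le\'on S\'anchez \cite{LS}. His main theorem \cite[Theorem 5.4]{LS} bounds the growth of $\P$ by counting the monomials that are divisible by no term of an explicit sequence $\bar\mu$, cut off at a place that depends on $\tau$.

His proof, the only one we know of, rests on a structure theorem for the leaders of characteristic sets, which is derived from the realization theorem for differential kernels of \cite{GO}. It also uses Macaulay's theorem, Gotzmann's persistence theorem, a result of \cite{GO} on the case of equality in Macaulay's theorem, and a series of inequalities between sums of binomial representations.

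Our aim is to prove the same theorem (Theorem \ref{main} below) without these tools. The symbols of the elements of $\P$ of order $d$ present a graded module $M$ with $\dim M_d=H(d)$. If $B$ is a lexicographic segment of monomials of degree $d$ with $H(d)\leq |B|$, then
$$H(d+1)\;\leq\;\dim M_{d+1}\;\leq\; c_1+\cdots+c_m\;\leq\;|B^+|.$$
Here $c_k$ is the dimension of $M_d$ after restriction to $k$ general variables, and $B^+$ is the segment that $B$ determines in degree $d+1$. If the middle inequality is strict, we gain one. If it is an equality, then $M$ passes Cartan's test. For $d\geq r$ the $c_k$ are then the successive differences of $\omega_\P$ at $d$, so the first $m-\tau$ of them vanish, and we gain in the last inequality instead. Either way, the gain pays for the terms of $\bar\mu$ of degree $d+1$.

The ingredients are classical, and we claim only the way they are combined. Lemma \ref{green} is Green's hyperplane restriction theorem \cite{Green}, which was extended to modules by Gasharov \cite{Gas} and Greco \cite{Greco}. We follow Green's induction, but work with the segments themselves rather than their cardinalities. The idea of controlling growth through restrictions is also in \cite{Green}. Lemma \ref{serre} belongs to Serre's homological account of Cartan's test \cite[Appendix]{GS}; see also \cite{BS,Seiler}. Theorem \ref{structure} is an algebraic form of the formal Cartan--K\"ahler theorem; compare \cite{Gol}, and \cite{Mal,Pom} for differential ideals. Its use of the minimality of $\P$ follows \cite{GO,LS}. The sequence $\bar\mu$, and the plan of comparing with it degree by degree, come from \cite{LS}, which builds on \cite{GO,LO,MS}. We prove all three ingredients in full. Besides the existence of dimension polynomials, we use only elementary commutative algebra.

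Section \ref{pre} contains the facts on graded modules, and Section \ref{symbols} applies them to prime components. The main theorem is proved in Section \ref{several}. The last two sections are supplements: Section \ref{coeffs} improves the bound of \cite[Corollary 3.3]{LS} for all the coefficients of $\omega_\P$, and Section \ref{compu} makes the constants explicit.

\section{Notation and preliminaries}\label{pre}

In this section $F$ is an infinite field, $S=F[X_1,\dots,X_m]$, and $e_1,\dots,e_n$ is the standard basis of $S^n$, placed in degree zero. Dimensions are taken over $F$, and \emph{general} means belonging to a suitable nonempty Zariski open set.

A \emph{monomial on $e_i$} is an element $X^\xi e_i$ with $\xi=(u_1,\dots,u_m)\in\N^m$. Its degree is $\ord\xi=u_1+\cdots+u_m$. We order the monomials of a given degree by comparing the tuples $(i,u_1,\dots,u_m)$ lexicographically. A \emph{segment} of degree $d$ is a downward closed set $B$ of monomials of degree $d$. We let $B[k]$ be the set of elements of $B$ that involve none of $X_{k+1},\dots,X_m$; this is a segment in $k$ variables. We let $B^+$ be the set of monomials of degree $d+1$ all of whose divisors of degree $d$ lie in $B$.

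\begin{lemma}\label{segments}
If $B$ is a segment, then so is $B^+$, and $|B^+|=|B[1]|+\cdots+|B[m]|$.
\end{lemma}

\begin{proof}
Write a monomial $w$ of degree $d+1$ as a word $e_iX_{k_1}\cdots X_{k_{d+1}}$ with $k_1\leq\cdots\leq k_{d+1}$, and let $w^-$ be the result of deleting the last letter. Our order is the dictionary order on such words, where $e_1<\cdots<e_n$ and $X_m<\cdots<X_1$. So $w\mapsto w^-$ is weakly increasing. Since $w^-$ is the largest divisor of $w$ of degree $d$, we have $B^+=\{w:w^-\in B\}$. This is a segment, and its elements with last letter $X_k$ correspond to the elements of $B[k]$.
\end{proof}

Let $M$ be a graded quotient of $S^n$, and fix $d\geq 0$. For $1\leq k\leq m$ define
$$c_k=\min\{\dim (M/WM)_d:\ W\subseteq S_1 \text{ a subspace of codimension }k\}.$$
Put $M[k]=M/(X_{k+1},\dots,X_m)M$. The rank of a matrix is lower semicontinuous in its entries, so after a general linear change of variables we have $c_k=\dim M[k]_d$ for all $k$ at once.

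\begin{lemma}\label{green}
If $B$ is a segment of degree $d$ and $\dim M_d\leq|B|$, then $c_k\leq|B[k]|$ for $1\leq k\leq m$.
\end{lemma}

\begin{proof}
It suffices to show that $c:=\dim(M/yM)_d\leq|B[m-1]|$ for a general linear form $y$, since we can then repeat with $M/yM$ and $B[m-1]$. Note that a general $y$ minimizes $c$. We use induction on $m+d$. The claim is trivial if $d=0$ or $m=1$. So let $d\geq1$ and $m\geq2$, and suppose that $c>|B[m-1]|$.

Put $M'=M/yM$ and $M''=M/\{u\in M:yu=0\}$. Multiplication by $y$ embeds $M''$ in $M$, raising degrees by one, and the cokernel is $M'$. Hence $\dim M''_{d-1}=\dim M_d-c$, and for every linear form $y'$ we have
\begin{equation}\label{twoforms}
c\leq\dim(M/y'M)_d\leq\dim(M'/y'M')_d+\dim(M''/y'M'')_{d-1}.
\end{equation}

As $M'$ is a quotient of $(S/yS)^n$, there are at least $c$ monomials of degree $d$ not involving $X_m$. Let $G$ be the smallest segment with $|G[m-1]|=c$. It strictly contains $B$, and its largest element does not involve $X_m$. Since $X_{m-1}w$ is the immediate successor of $X_mw$, it follows that
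\begin{equation}\label{swap}
X_mw\in G\iff X_{m-1}w\in G.
\end{equation}
The set $D=\{w:X_mw\in G\}$ is a segment of degree $d-1$, and
$$|D|=|G|-c>\dim M''_{d-1}.$$
Its largest element $w_0$ does not involve $X_m$. Indeed, if $w_0=X_mw$, then $X_{m-1}X_mw\in G$ by \eqref{swap}, and $X_{m-1}w$ would be a larger element of $D$.

Apply the induction hypothesis to $M'$ with the segment $G[m-1]$, and to $M''$ with the segment $D\setminus\{w_0\}$. For general $y'$, inequality \eqref{twoforms} gives
$$c\leq|G[m-2]|+|D[m-1]|-1.$$
By \eqref{swap}, $G[m-1]$ is the disjoint union of $G[m-2]$ and $X_{m-1}D[m-1]$. So the right-hand side equals $c-1$, a contradiction.
\end{proof}

For the rest of the section, $M$ is the cokernel of a map $\phi:S^q\to S^n$ given by a matrix of forms of degree $d$. For $s\geq0$ we have $M[0]_{s+1}=0$ and exact sequences
\begin{equation}\label{exact}
M[k]_s\xrightarrow{\;X_k\;}M[k]_{s+1}\longrightarrow M[k-1]_{s+1}\longrightarrow0\qquad(1\leq k\leq m).
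\end{equation}
Taking $s=d$ and general coordinates, and summing over $k$, we obtain \emph{Cartan's inequality}
\begin{equation}\label{cartan}
\dim M_{d+1}\leq c_1+\cdots+c_m.
\end{equation}

\begin{definition}[Cartan's test]
We call $M$ \emph{involutive} if equality holds in \eqref{cartan}. Equivalently, in general coordinates,
\begin{equation}\label{inj}
X_k\text{ is injective on }M[k]_d\quad\text{for }1\leq k\leq m.
\end{equation}
\end{definition}

\begin{lemma}\label{rank}
Let $v=\dim\phi(F^q)$.
\begin{enumerate}
\item We have $\dim M_{d+1}\geq c_1\dim S_{d+1}$.
\item If $v\leq1$, or $m=1$, or $d=0$, then $M$ is involutive.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ consists of the linear forms vanishing at a nonzero point $p\in F^m$, then $(M/WM)_d$ is the cokernel of the scalar matrix $\phi(p)$. So $c_1=n-\rank\phi$, the rank being taken over the fraction field of $S$. Thus some $c_1$ of the $e_i$ are linearly independent over $S$ in $M$, which gives (1).

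In each case of (2) we have $\rank\phi=v$. So a basis of $\phi(F^q)$ is linearly independent over $S$, and $\dim M_{d+1}=n\binom{d+m}{d+1}-mv$. Also $c_1=n-v$, so in general coordinates this basis stays independent modulo $X_2,\dots,X_m$. Hence $c_k=n\binom{d+k-1}{d}-v$ for all $k$, and these numbers add up to $\dim M_{d+1}$.
\end{proof}

Let $Z_\nu$ be the set of elements of $\ker\phi$ whose entries are forms of degree $\nu$. For a polynomial $h$, write $\nabla h(t)=h(t)-h(t-1)$.

\begin{lemma}\label{serre}
Suppose $M$ is involutive. Then
\begin{enumerate}
\item $Z_\nu=S_{\nu-1}Z_1$ for all $\nu\geq1$;
\item there is a polynomial $h$ with $\dim M_s=h(s)$ for all $s\geq d$, and $c_k=(\nabla^{m-k}h)(d)$ for $1\leq k\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither conclusion depends on the coordinates, so we may assume \eqref{inj}. We show by induction on $m$ that \eqref{inj} implies both (1) and the injectivity of $X_k$ on $M[k]_s$ for all $k$ and all $s\geq d$. There is nothing to prove for $m=0$. For $m\geq1$, let $\bar\phi$ be obtained from $\phi$ by setting $X_m=0$. Its cokernel over $F[X_1,\dots,X_{m-1}]$ is $M[m-1]$, so the induction hypothesis applies to it. We claim that, for $\nu\geq1$ and $z\in S_\nu^q$,
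\begin{equation}\label{lift}
\phi(z)\in X_mS^n\implies z\in S_{\nu-1}Z_1+X_mS^q_{\nu-1}.
\end{equation}
If $\nu=1$ and $\phi(z)=X_mw$, then $w=\phi(z')$ for some $z'\in F^q$, because $X_m$ is injective on $M_d$. So $z-X_mz'\in Z_1$. For any $\nu$, statement (1) for $\bar\phi$ shows that $z$ is congruent modulo $X_m$ to an $S_{\nu-1}$-combination of elements of $\ker\bar\phi$ of degree one. The case $\nu=1$ applies to each of these, and \eqref{lift} follows.

Now suppose $\phi(z)=X_mw$ with $z\in S^q_\nu$ and $\nu\geq1$. By \eqref{lift}, $z\in S_{\nu-1}Z_1+X_mz'$ for some $z'\in S^q_{\nu-1}$, and then $\phi(z')=w$. So $X_m$ is injective on $M_{d+\nu-1}$. If $w=0$ then $z'\in Z_{\nu-1}$, and (1) follows by induction on $\nu$. This completes the induction on $m$.

By \eqref{exact}, the functions $h_k(s)=\dim M[k]_s$ therefore satisfy $h_k(s)-h_k(s-1)=h_{k-1}(s)$ and $h_0(s)=0$ for $s>d$. So for $s\geq d$ the functions $h_1,\dots,h_m$ agree with polynomials, each of which is $\nabla$ of the next. This proves (2).
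\end{proof}

\section{A structural result for involutive symbols}\label{symbols}

Let $R=K\{x_1,\dots,x_n\}$, and let $R_d$ be the subring of differential polynomials of order at most $d$. From now on $\P$ is a prime component of a system $\Sigma\subseteq R_r$, and $\alpha$, $F_d$, $H$ are as in the introduction. We write $\d^\xi=\d_1^{u_1}\cdots\d_m^{u_m}$.

Fix $d\geq0$ and take $F=F_d$ in Section \ref{pre}. Choose generators $f_1,\dots,f_q$ of the ideal $\P\cap R_d$ of $R_d$, and let $\phi:S^q\to S^n$ send the $j$-th basis vector to the \emph{symbol}
$$\sum_{i=1}^n\;\sum_{\ord\xi=d}\frac{\partial f_j}{\partial(\d^\xi x_i)}(\alpha)\,X^\xi e_i.$$
Denote the cokernel of $\phi$ by $M(d)$, or by $M$ when $d$ is understood. By the chain rule, if $\ord\eta=\nu\geq1$ then
\begin{equation}\label{chain}
\d^\eta f_j\in\sum_{i=1}^n\;\sum_{\ord\xi=d}\frac{\partial f_j}{\partial(\d^\xi x_i)}\,\d^{\xi+\eta}x_i\;+\;R_{d+\nu-1}.
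\end{equation}

\begin{lemma}\label{symbol}
We have $H(d)=\dim M_d$ and $H(d+1)\leq\dim M_{d+1}$.
\end{lemma}

\begin{proof}
The space of K\"ahler differentials $\Omega_{F_d/K}$ is spanned by the differentials of the $\d^\xi\alpha_i$ with $\ord\xi\leq d$, subject to the relations $\mathrm df_j=0$. Killing the generators of order less than $d$ shows that $\Omega_{F_d/F_{d-1}}\cong M_d$. In characteristic zero the dimension of this space is the transcendence degree $H(d)$.

By \eqref{chain}, the equations $(\d_kf_j)(\alpha)=0$ form a linear system over $F_d$ for the derivatives of $\alpha$ of order $d+1$. Its corank is $\dim M_{d+1}$, which gives the inequality.
\end{proof}

\begin{theorem}\label{structure}
Suppose $d\geq r$ and $M=M(d)$ is involutive. Then $H(s)=\dim M_s$ for all $s\geq d$. Consequently $\omega_\P(d)=\trdeg_KF_d$, and
$$c_k=(\nabla^{m+1-k}\omega_\P)(d)\quad\text{for }1\leq k\leq m.$$
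\end{theorem}

\begin{proof}
Let $\O$, and $\O_s$ for $s\geq d$, be the rings obtained from $R$ and $R_s$ by inverting the elements of $R_d\setminus\P$. Let $I_s$ be the ideal of $\O_s$ generated by the $\d^\eta f_j$ with $\ord\eta\leq s-d$. Then $\d_k\O_s\subseteq\O_{s+1}$ and $\d_kI_s\subseteq I_{s+1}$. Evaluation at $\alpha$ kills every $I_s$ and identifies $\O_d/I_d$ with $F_d$.

\medskip

\noindent{\bf Claim.} For $s>d$, the ring $\O_s/I_s$ is a polynomial ring in $\dim M_s$ variables over $\O_{s-1}/I_{s-1}$.

\medskip

Put $\nu=s-d$ and $J=I_{s-1}\O_s$. The $F_d$-algebra $\O_s/J$ is the polynomial ring over $\O_{s-1}/I_{s-1}$ in the derivatives $\d^\xi x_i$ of order $s$. Let $\lambda:S^q_\nu\to\O_s/J$ be the $F_d$-linear map that sends $X^\eta$ times the $j$-th basis vector to $\d^\eta f_j$. Its image generates $I_s/J$. By \eqref{chain}, $\lambda(z)$ is a polynomial of degree at most one whose linear part is $\phi(z)$, when $X^\xi e_i$ is read as $\d^\xi x_i$.

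It suffices to show that $\lambda(Z_\nu)=0$. For then $I_s/J$ is generated by $\dim\phi(S^q_\nu)$ polynomials of degree one, whose linear parts have coefficients in $F_d$ and are linearly independent. These eliminate the same number of variables, and $\dim M_s$ variables remain.

By Lemma \ref{serre}(1), we need only consider $X^\eta z$ with $z\in Z_1$ and $\ord\eta=\nu-1$. Write the $j$-th entry of $z$ as $\sum_kb_{jk}(\alpha)X_k$ with $b_{jk}\in\O_d$, and put
$$g=\sum_{j,k}b_{jk}\,\d_kf_j.$$
This is a polynomial of degree at most one over $\O_d$ in the derivatives of order $d+1$. The coefficients of these derivatives lie in $I_d$, because $\phi(z)=0$. Since $g(\alpha)=0$, so does the constant term. Hence $g=\sum_jg_jf_j$ with $g_j\in\O_{d+1}$. Apply $\d^\eta$ to both expressions for $g$, using the Leibniz rule. The second gives $\d^\eta g\in J$, and the first gives
$$\d^\eta g\equiv\sum_{j,k}b_{jk}\,\d^\eta\d_kf_j\pmod J.$$
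The class of the right-hand side is $\lambda(X^\eta z)$, so the claim is proved.

\medskip

By the claim, the differential ideal $I=\bigcup_sI_s$ of $\O$ is prime, and $I\cap\O_s=I_s$. Since $d\geq r$, we have $\Sigma\subseteq\P\cap R_d\subseteq I\cap R\subseteq\P$. The minimality of $\P$ gives $I\cap R=\P$. So $F_s$ is the fraction field of $\O_s/I_s$, and $H(s)=\dim M_s$ for $s>d$. The case $s=d$ is Lemma \ref{symbol}.

It follows that $\nabla\omega_\P$ is the polynomial $h$ of Lemma \ref{serre}(2), which gives the formula for $c_k$. It also follows that $\trdeg_KF_s-\omega_\P(s)$ is constant for $s\geq d$, and hence zero.
\end{proof}

\section{The main estimate and the typical differential dimension}\label{several}

We first recall the sequence $\bar\mu$ of \cite[\S5]{LS}, writing $X^\xi e_i$ for the pair $(\xi,i)$. It is the concatenation of $n$ blocks $\bar\mu^{(1)},\dots,\bar\mu^{(n)}$, and the $j$-th block consists of monomials on $e=e_{n-j+1}$. If $m=1$ or $r=0$, this block has the single term $X_1^re$.

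Otherwise, put $C^0_{r,m}=r$ and suppose that $c=C^{j-1}_{r,m}$ has been defined. The $j$-th block starts with $X_1^ce$. Then, for $d=c,c+1,\dots$ and for as long as possible, we append the largest monomial of degree $d$ on $e$ that is divisible by no earlier term. The process stops, by Dickson's lemma, and $C^j_{r,m}$ is one more than the degree of the last term. (Section \ref{compu} gives a formula for these numbers.) Thus a block has two terms in its initial degree, and one in each later degree until it ends.

In all cases, each term of $\bar\mu$ is the largest monomial of $S^n$ of its degree that is divisible by no earlier term. Only finitely many monomials are divisible by no term at all, and their number is denoted by $\Vol\bar\mu$. In particular, for $0\leq\tau<m$, exactly one term has the form
$$X_{m-\tau}^{\M}\,e_1.$$
This defines $\M=\M(r,m,n,\tau)$, and $\l_\tau$ denotes the position of this term in $\bar\mu^{(n)}$. Discard all later terms, so that the last block becomes $\bar\mu^{(n)}|_{\l_\tau}$. For $\tau=0$ nothing is discarded, since $X_m^\M e_1$ is the smallest monomial of its degree.

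Let $B_d$ be the set of monomials of degree $d$ that are divisible by no term of the truncated sequence. For a set $E$ of monomials on $e_i$, let $\omega_E$ be the polynomial that counts, for large $s$, the monomials on $e_i$ of degree at most $s$ that are divisible by no element of $E$.

\begin{theorem}[Le\'on S\'anchez]\label{main}
Let $\P$ be a prime component of a system of order at most $r$ in $K\{x_1,\dots,x_n\}$. Suppose that its differential type is at most $\tau$, where $0\leq\tau<m$. Then $H(d)\leq|B_d|$ for every $d\geq0$. Hence
\begin{equation}\label{count}
\trdeg_KF_s\leq|B_0|+\cdots+|B_s|\quad\text{for all }s\geq0.
\end{equation}
As soon as both sides agree with their polynomials, this reads
\begin{equation}\label{poly}
\omega_\P(s)\leq\omega_{\bar\mu^{(n)}|_{\l_\tau}}(s)+\omega_{\bar\mu^{(n-1)}}(s)+\cdots+\omega_{\bar\mu^{(1)}}(s).
\end{equation}
\end{theorem}

\begin{remark}
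In \cite{LS}, inequality \eqref{poly} is stated for all $s$. The proof there identifies each $\omega(s)$ with the corresponding count, so that the assertion is \eqref{count}. This reading is necessary for small $s$. For $m=2$, $n=1$, $r=3$ and $\Sigma=\{\d_1x\}$, the two polynomials in \eqref{poly} are $s+1$ and $3s$, and the inequality between them fails at $s=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
For $d<r$ the set $B_d$ contains every monomial of degree $d$, and there is nothing to prove. Let $p_d$ be the number of terms of degree $d$ in the truncated sequence. We obtain $B_r$ by removing the $p_r$ largest monomials of degree $r$, and $B_{d+1}$ by removing the $p_{d+1}$ largest elements of $B_d^+$. So every $B_d$ is a segment, by Lemma \ref{segments}. The hypothesis on the type will be used only through the following consequence of Theorem \ref{structure}:
\begin{equation}\label{vanish}
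\text{if $d\geq r$ and $M(d)$ is involutive, then $c_1=\cdots=c_{m-\tau}=0$.}
\end{equation}

We begin the induction at $d=r$. In the notation of Lemma \ref{rank}, we have $H(r)=n\dim S_r-v$, so we must show that $v\geq p_r$. If $M(r)$ is not involutive, then Lemma \ref{rank}(2) gives $m\geq2$, $r\geq1$ and $v\geq2\geq p_r$. If it is involutive, then $c_{m-\tau}=0$ forces
$$v\geq n\binom{r+m-\tau-1}{r}.$$
When $m=1$ or $r=0$, the right-hand side is $n=p_r$. Otherwise it is at least $2$, except when $n=1$ and $\tau=m-1$, and in that case the truncated sequence has only one term.

Now let $d\geq r$, suppose that $H(d)\leq|B_d|$, and let $M=M(d)$. By \eqref{cartan} and Lemmas \ref{green} and \ref{symbol}, the integers
$$\varepsilon=c_1+\cdots+c_m-\dim M_{d+1}\qquad\text{and}\qquad\gamma_k=|B_d[k]|-c_k$$
are nonnegative. By Lemmas \ref{symbol} and \ref{segments},
\begin{equation}\label{gain}
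H(d+1)\leq\dim M_{d+1}=|B_d^+|-(\varepsilon+\gamma_1+\cdots+\gamma_m).
\end{equation}
So it suffices to show that $\varepsilon+\gamma_1+\cdots+\gamma_m\geq p_{d+1}$. This is clear if $p_{d+1}=0$, and two cases remain.

\medskip

\noindent\underline{Case 1: $p_{d+1}=1$.} We may assume that $\varepsilon=0$, so that $M$ is involutive. The monomial $X_{m-\tau}^de_1$ properly divides the last term of the truncated sequence, so it lies in $B_d$. By \eqref{vanish}, $\gamma_{m-\tau}\geq1$.

\medskip

\noindent\underline{Case 2: $p_{d+1}=2$.} Here a block starts with some $X_1^{d+1}e_j$, and $B_d^+$ consists of all monomials of degree $d+1$ on $e_1,\dots,e_j$. In particular $X_1^de_1,\dots,X_1^de_j\in B_d$, so $|B_d[k]|\geq j$ for $1\leq k\leq m$. The sequence is not cut off at $X_1^{d+1}e_j$, so $j(m-\tau)\geq2$.

If $\varepsilon=0$, then \eqref{vanish} gives $\gamma_1+\cdots+\gamma_{m-\tau}\geq j(m-\tau)\geq2$. If $\varepsilon\geq1$, then \eqref{gain} gives $\dim M_{d+1}<j\dim S_{d+1}$. So $c_1<j$ by Lemma \ref{rank}(1), and $\varepsilon+\gamma_1\geq2$.
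\end{proof}

We deduce the answer to Question \ref{introquestion} given in \cite[Corollary 5.6]{LS}.

\begin{corollary}\label{typical}
Let $\P$ be a prime component, of differential type $\tau$, of a system of order at most $r$. Then $a_\tau\leq\M(r,m,n,\tau)$ if $0<\tau<m$, and $a_0\leq\Vol\bar\mu$ if $\tau=0$.
\end{corollary}

\begin{proof}
For $\tau=0$ this is \eqref{count} with $s$ large. Let $\tau>0$. The elements of $B_\M$ are smaller than $X_{m-\tau}^\M e_1$. So for $d\geq\M$, every element of $B_d$ is a monomial on $e_1$ in the variables $X_{m-\tau},\dots,X_m$, in which $X_{m-\tau}$ has exponent less than $\M$. The right-hand side of \eqref{count} is therefore at most $\M\binom{s+\tau}{\tau}$ plus a constant. Now compare leading coefficients.
\end{proof}

\section{A bound for all the coefficients}\label{coeffs}

Without any hypothesis on the type, the same induction bounds the order at which the symbol becomes involutive. This in turn controls every coefficient of $\omega_\P$.

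\begin{corollary}\label{all}
Let $m\geq2$, $r\geq1$ and $C=C^n_{r,m}$. For every prime component $\P$ of a system of order at most $r$, and for $0\leq j\leq m$, we have $|a_{m-j}|\leq n(j+1)C^j$. Hence
$$|a_m|+|a_{m-1}|+\cdots+|a_{m-j}|\leq n(2C+1)^j.$$
\end{corollary}

\begin{proof}
Suppose that none of $M(r),\dots,M(C-1)$ is involutive. Then \eqref{vanish} holds vacuously for $d<C$, and the proof of Theorem \ref{main} with $\tau=0$ gives $H(C-1)\leq|B_{C-1}|=0$. But then both sides of \eqref{cartan} vanish for $M(C-1)$, a contradiction. So $M(d)$ is involutive for some $d$ with $r\leq d<C$.

Put $c_{m+1}=\trdeg_KF_d$. By Theorem \ref{structure}, for $1\leq k\leq m+1$ we have
$$0\leq(\nabla^{m+1-k}\omega_\P)(d)=c_k\leq n\binom{d+k-1}{k-1}\leq nC^{k-1}.$$
The operator $1-\nabla$ replaces $t$ by $t-1$, so
$$a_{m-j}=(\nabla^{m-j}\omega_\P)(-1)=\sum_{i=0}^j(-1)^i\binom{d+1}{i}c_{j+1-i}.$$
Each summand has absolute value at most $nC^j$. The last assertion follows from $\sum_{i=0}^j(i+1)C^i\leq\sum_{i=0}^j(2C)^i\leq(2C+1)^j$.
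\end{proof}

\begin{remark}
The bound of \cite[Corollary 3.3]{LS} has $C\binom{C+m-1}{C}$ in place of $2C+1$, and this is larger because $C\geq2$. For $m=1$ and $r\geq1$, that corollary says $|a_1|+|a_0|\leq nr$, which we also recover. Indeed, $H$ is then nonincreasing by Lemma \ref{symbol} and \eqref{cartan}, and it is constant from $r$ on by Lemma \ref{rank}(2) and Theorem \ref{structure}. So $a_1=H(r)$, and $a_0=\sum_{d<r}(H(d)-a_1)$ lies between $0$ and $r(n-a_1)$.
\end{remark}

\section{Some computations}\label{compu}

Assume $m\geq2$ and $r\geq1$. We check that our numbers $C^j_{r,m}$ agree with those defined in \cite{LS} by means of the Ackermann function $A$. Recall that $A(1,z)=z+2$, and that $A(p+1,z)$ is the value at $1$ of the $(z+1)$-fold iterate of $A(p,\cdot)$.

Within a block, the exponent $(u_1,\dots,u_k,0,\dots,0,y)$, where $k<m$ and $u_k>0$, is followed by $(u_1,\dots,u_k-1,y+2,0,\dots,0)$. For the first term of the block, this rule holds with $y$ read as $-1$. By descending induction on $k$, the block later reaches $(u_1,\dots,u_k-1,0,\dots,0,y')$ with $y'+1=A(m-k,y+1)$. Hence $C^j_{r,m}$ is the value at $0$ of the $C^{j-1}_{r,m}$-fold iterate of $A(m-1,\cdot)$, which is the definition in \cite[\S3]{LS}.

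\begin{example}
Let $m=2$ and $\tau=0$. A block that starts in degree $c$ has exponents
$$(c,0),\;(c-1,1),\;(c-2,3),\;\dots,\;(0,2c-1).$$
It contributes $1+3+\cdots+(2c-1)=c^2$ to $\Vol\bar\mu$, and the next block starts in degree $2c$. Corollary \ref{typical} therefore gives
$$a_0\leq\frac{4^n-1}{3}\,r^2,$$
as in \cite[\S6]{LS}. For $n=1$, Example \ref{introex} has $H(d)=|B_d|$ in every degree.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS}
D. Bayer and M. Stillman.
A criterion for detecting $m$-regularity.
\emph{Invent. Math.} 87 (1987), 1--11.

\bibitem{Gas}
V. Gasharov.
Extremal properties of Hilbert functions.
\emph{Illinois J. Math.} 41 (1997), 612--629.

\bibitem{Gol}
H. Goldschmidt.
Integrability criteria for systems of nonlinear partial differential equations.
\emph{J. Differential Geometry} 1 (1967), 269--307.

\bibitem{Greco}
O. Greco.
Green's hyperplane restriction theorem: an extension to modules.
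arXiv:1403.4862.

\bibitem{Green}
M. Green.
Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann.
In \emph{Algebraic Curves and Projective Geometry}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem{Gri}
D. Grigoriev.
Weak B\'ezout inequality for $D$-modules.
\emph{J. Complexity} 21 (2005). arXiv:cs/0311053.

\bibitem{GS}
V. Guillemin and S. Sternberg.
An algebraic model of transitive differential geometry (with an appendix by J.-P. Serre).
\emph{Bull. Amer. Math. Soc.} 70 (1964), 16--47.

\bibitem{GO}
R. Gustavson and O. Le\'on S\'anchez.
Effective bounds for the consistency of differential equations.
arXiv:1601.02995.

\bibitem{Kolchin}
E. R. Kolchin.
\emph{Differential Algebra and Algebraic Groups}.
Academic Press, 1973.

\bibitem{Kon}
M. V. Kondratieva.
An upper bound for minimizing coefficients of dimension Kolchin polynomial.
\emph{Programming and Computer Software} 36 (2010).

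\bibitem{LS}
O. Le\'on S\'anchez.
Estimates for the coefficients of differential dimension polynomials.
\emph{Math. Comp.} 88 (2019), 2959--2985. Statement numbers refer to arXiv:1703.00509.

\bibitem{LO}
O. Le\'on S\'anchez and A. Ovchinnikov.
On bounds for the effective differential Nullstellensatz.
arXiv:1508.07508.

\bibitem{Mal}
B. Malgrange.
\emph{Syst\`emes diff\'erentiels involutifs}.
Panoramas et Synth\`eses 19, Soc. Math. France, 2005.

\bibitem{MS}
G. Moreno Soc\'ias.
An Ackermannian polynomial ideal.
In \emph{Applied Algebra, Algebraic Algorithms and Error-Correcting Codes}, Lecture Notes in Comput. Sci. 539, Springer, 1991.

\bibitem{Pom}
J.-F. Pommaret.
\emph{Differential Galois Theory}.
Gordon and Breach, 1983.

\bibitem{Seiler}
W. M. Seiler.
\emph{Involution: The Formal Theory of Differential Equations and its Applications in Computer Algebra}.
Springer, 2010.

\end{thebibliography}

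\end{document}
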